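\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\ov}{ov}

\newcommand{\problembox}[3]{%
\medskip\noindent\fbox{\begin{minipage}{0.95\textwidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Question:} #3
\end{minipage}}\medskip}

\begin{document}

\title{Short Proofs for Parameterized Superstring Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \textsc{Partial Weighted Superstring} problem asks whether some $k$ out of $n$ given strings have total weight at least $W$ and fit into one string of length at most $\ell$. Bliznets, Fomin, Golovach, Karpov, Kulikov and Saurabh proved that it can be solved in time $2^{O(k)}$ times a polynomial. We give a short proof of their theorem, with the same randomized and deterministic bounds. The proof lets each chosen string be represented by any input string that contains it, and then needs only one recurrence and no case analysis.

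We also give a short proof of their polynomial kernel for \textsc{Shortest Superstring} parameterized by the compression $r$, and reduce its size from $O(r^4)$ to $O(r^3)$.
\end{abstract}

\section{Introduction}
The subject of this note is the following problem.

\problembox{Partial Weighted Superstring}
{A collection $S$ of $n$ strings, each of length at most $m$, weights $w\colon S\to\mathbb{N}_0$, and numbers $k,\ell,W\in\mathbb{N}_0$.}
{Do some $k$ members of $S$ of total weight at least $W$ have a common superstring of length at most $\ell$?}

\noindent
Without weights the problem is called \textsc{Partial Superstring}, and if moreover $k=n$, it is the classical \textsc{Shortest Superstring}. In the classical case one discards every string that is contained in another one. What remains is a \textsc{Traveling Salesman} instance whose distances are given by overlaps (see, e.g.,~\cite{Blum}), and the recurrence of Bellman~\cite{Bellman} and Held and Karp~\cite{HK} applies. For $k<n$ the first step is not available, since a string contained in another one still counts towards $k$ and $W$.

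Bliznets et al.~\cite{BFGKKS} showed that the problem is nevertheless fixed parameter tractable in $k$. They use the color coding method of Alon, Yuster and Zwick~\cite{AYZ}, derandomized by the hash families of Naor, Schulman and Srinivasan~\cite{NSS}. Most of their proof is devoted to the colored problem, and its complications come from nested strings. Their table records a last string that has to be chosen and inclusion maximal among the chosen ones. It is filled by two recurrences with side conditions on containment, and is verified by an induction with a case for each recurrence. We know of no other proof in the literature. For weighted path problems, color coding has been overtaken in speed by representative sets~\cite{FLPS,Nederlof}, but these methods are considerably more involved.

\paragraph{Our results}
We reprove the main theorem of~\cite{BFGKKS} (Theorem~2 of the arXiv version) with both of its running times. Color coding and its derandomization are used exactly as there. The new part is the solution of the colored problem.

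The idea is to separate the strings that are \emph{counted} from the strings that are \emph{written}. Every counted string is given a \emph{host}, an arbitrary input string containing it, and only hosts are written. A host need not be counted, need not be maximal, and may be repeated; an immediate repetition costs nothing. As hosts are subject to no restrictions, there is no invariant to maintain. The colored problem becomes a maximization over arbitrary sequences of input strings within a length budget, and a single Bellman--Held--Karp recurrence solves it. All that has to be proved about strings is one telescoping sum (Lemma~\ref{lem:hosts}).

As a complement, we treat the other algorithmic theorem of~\cite{BFGKKS}, a kernel of size $O(r^4)$ for \textsc{Shortest Superstring} parameterized by $r=\sum_{x\in S}|x|-\ell$. The original construction finds a vertex cover and selects three kinds of sets around it. We replace this by one greedy scan, which gives size $O(r^3)$. The proof of the main theorem does not depend on this part.

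\section{Definitions and preliminaries}

\noindent\textbf{Strings.}
A collection may have several members that are equal as strings; they are regarded as different members. The empty string is $\varepsilon$, and $x\subseteq y$ means that $x$ is a substring of $y$. For $0\le p\le q\le |s|$, let $s(p,q]$ be the substring of $s$ in positions $p+1,\dots,q$. We define
\[
d(x,y)=\min\{|z| : xz \text{ ends with } y\}.
\]
Equivalently, $d(x,y)=|y|-\ov(x,y)$, where $\ov(x,y)$ is the length of the longest suffix of $x$ that is a prefix of $y$. The suffix and the prefix need not be proper, so $d(x,x)=0$. The Knuth--Morris--Pratt algorithm~\cite{KMP} computes $\ov(x,y)$ and tests whether $y\subseteq x$ in time $O(|x|+|y|)$.

When no string of $S$ contains another, the next lemma is the usual translation of superstrings into paths. Hosts make it true for every collection.

\begin{lemma}\label{lem:hosts}
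A collection $A$ of $k$ members of $S$ has a superstring of length at most $\ell$ if and only if there are an ordering $a_1,\dots,a_k$ of $A$ and \emph{hosts} $x_1,\dots,x_k\in S$, not necessarily distinct, such that, with $x_0=\varepsilon$,
\begin{equation}\label{eq:hosts}
a_i\subseteq x_i\ \text{ for all } i
\qquad\text{and}\qquad
\sum_{i=1}^k d(x_{i-1},x_i)\le \ell .
\end{equation}
\end{lemma}

\begin{proof}
Given the hosts, start from $\varepsilon$ and, for $i=1,\dots,k$, append $d(x_{i-1},x_i)$ symbols so that the current string ends with $x_i$. The result contains every $a_i$ and has length at most $\ell$.

Conversely, let $s$ be a superstring of $A$ with $|s|\le\ell$. For each member of $A$, take an interval of $s$ that spells it, and enlarge it to an interval that is inclusion maximal among those spelling a string of $S$. None of the $k$ resulting intervals lies properly inside another. Hence they can be listed as $(p_1,q_1],\dots,(p_k,q_k]$ with $p_1\le\dots\le p_k$ and $q_1\le\dots\le q_k$. Order $A$ accordingly, and put $x_i=s(p_i,q_i]$ and $p_0=q_0=0$. Appending $s(q_{i-1},q_i]$ to $x_{i-1}$ gives $s(p_{i-1},q_i]$, which ends with $x_i$. Thus $d(x_{i-1},x_i)\le q_i-q_{i-1}$, and these bounds add up to $q_k\le\ell$.
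\end{proof}

For example, the strings \texttt{abc}, \texttt{b}, \texttt{cd} have the hosts \texttt{abc}, \texttt{abc}, \texttt{cd}. The sum in~\eqref{eq:hosts} is $3+0+1$, the length of \texttt{abcd}.

\medskip
\noindent\textbf{Algorithms.}
A \emph{true-biased Monte Carlo algorithm} rejects every no-instance and accepts every yes-instance with probability at least $1/2$. A \emph{kernel} of size $f(r)$ is a polynomial time algorithm that either solves an instance with parameter $r$ or outputs an equivalent instance whose size and parameter are at most $f(r)$. We measure resources as in~\cite{BFGKKS}. The size of a collection is its total number of symbols. Operations on symbols, colors and table indices take constant time, and operations on weights not exceeding $W$ take time $O(\log W)$. In time bounds, all factors are taken to be at least~$1$.

The deterministic algorithm uses the following standard tool.

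\begin{theorem}[\cite{NSS}]\label{thm:NSS}
For $1\le k\le n$, one can construct in time $e^kk^{O(\log k)}n\log n$ a family of $e^kk^{O(\log k)}\log n$ maps $\{1,\dots,n\}\to\{1,\dots,k\}$ such that on every $k$-element subset of $\{1,\dots,n\}$ at least one of the maps is injective.
\end{theorem}

\section{FPT-algorithms for Partial Weighted Superstring}

We now prove the theorem of Bliznets et al.

\begin{theorem}\label{thm:main}
\textsc{Partial Weighted Superstring} has a true-biased Monte Carlo algorithm with running time $O((2e)^k\cdot kn^2m\log W)$ and a deterministic algorithm with running time $(2e)^kk^{O(\log k)}\cdot n^2\log n\cdot m\log W$.
\end{theorem}

\begin{proof}
We may assume that $1\le k\le n$. Since any $k$ strings have a superstring of length at most $km$, we may replace $\ell$ by $\min\{\ell,km\}$.

Fix a coloring of $S$ with the colors $K=\{1,\dots,k\}$. We first look for a solution whose $k$ members have different colors. Let $w_c(x)$ be the largest weight of a member $a\in S$ of color $c$ with $a\subseteq x$; throughout, $\max\emptyset=-\infty$. For $C\subseteq K$, $x_0\in S\cup\{\varepsilon\}$ and an integer $h\le\ell$, put
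\[
T(C,x_0,h)=\max\sum_{i=1}^{|C|} w_{c_i}(x_i),
\]
where the maximum is over all orderings $c_1,\dots,c_{|C|}$ of $C$ and all $x_1,\dots,x_{|C|}\in S$ with $\sum_i d(x_{i-1},x_i)\le h$.

Once the hosts $x_i$ and distinct colors $c_i$ for the members $a_i$ are fixed in~\eqref{eq:hosts}, the $a_i$ are automatically distinct and can be chosen independently, and the best choice of $a_i$ has weight $w_{c_i}(x_i)$. So, by Lemma~\ref{lem:hosts}, a solution with $k$ different colors exists exactly when $T(K,\varepsilon,\ell)\ge W$.

We have $T(C,x,h)=-\infty$ for $h<0$, and $T(\emptyset,x,h)=0$ for $h\ge0$. For $C\ne\emptyset$, splitting off the first pair $(c_1,x_1)=(c,y)$ in the definition gives
\begin{equation}\label{eq:rec}
T(C,x,h)=\max_{y\in S}\ \max_{c\in C}\ \Bigl(w_c(y)+T\bigl(C\setminus\{c\},\,y,\,h-d(x,y)\bigr)\Bigr).
\end{equation}

Since weights are non-negative and we only compare the result with $W$, every weight or sum of weights above $W$ can be replaced by $W$. All values $d(x,y)$ and $w_c(y)$ are found in time $O(n^2m\log W)$. There are $O(2^k\cdot n\cdot km)$ triples $(C,x,h)$ with $h\geq 0$. The inner maximum in~\eqref{eq:rec} depends only on the triple $(C,y,h-d(x,y))$, so we compute it once per triple, as we do the outer one. Each maximum has at most $n$ terms. Hence one coloring is processed in time $O(2^k\cdot kn^2m\log W)$.

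We try several colorings and accept if one of them gives $T(K,\varepsilon,\ell)\ge W$. A no-instance is never accepted. A uniformly random coloring is injective on a fixed solution with probability $k!/k^k\ge e^{-k}$, so $\lceil e^k\rceil$ independent colorings all fail with probability at most $1/e$. This is the randomized algorithm. The deterministic one tries the colorings of Theorem~\ref{thm:NSS}, one of which is injective on the solution.
\end{proof}

Both algorithms can also output a solution. The maximizers in~\eqref{eq:rec} give the hosts and the chosen members, and the first paragraph of the proof of Lemma~\ref{lem:hosts} writes down the superstring.

\section{Shortest Superstring below the total length}

We turn to the parameterization by compression. Rules~1, 2 and~4 below come from~\cite{BFGKKS}, except that we insert a separator in Rule~4 (the alphabet is part of the instance). Rule~3 adapts a known reduction for weighted matchings, in which one keeps the heaviest edges subject to a degree bound; see Chen, Guo and Huang~\cite{CGH}.

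\begin{theorem}\label{thm:kernel}
For the parameter $r=\sum_{x\in S}|x|-\ell$, \textsc{Shortest Superstring} has a kernel with at most $16r^2$ strings of length at most $2r+1$, and thus of size $O(r^3)$.
\end{theorem}

\begin{proof}
We apply four rules in order.

\medskip\noindent
\textbf{Rule 1.} While some member of $S$ is a substring of another member, remove it. Keep $\ell$ and recompute $r$, which does not increase.

\medskip\noindent
\textbf{Rule 2.} Answer yes if $r\le0$, or if $\ov(x,y)\ge r$ for two different members $x,y$.

\medskip
Both rules are clearly correct. Let $D$ be the complete directed graph on $S$, without loops, in which the arc $(x,y)$ has weight $\ov(x,y)$. Call a set of arcs \emph{good} if it forms vertex-disjoint directed paths, has at most $r$ arcs, and has weight at least $r$.

\medskip\noindent
\textbf{Claim.} \emph{If no member of $S$ contains another and $r\geq 1$, then the answer is yes exactly when $D$ has a good set.}

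\medskip
Indeed, apply Lemma~\ref{lem:hosts} with $A=S$. Every string must be its own host, so the sum in~\eqref{eq:hosts} equals $\sum_{x\in S}|x|-\sum_{i\ge2}\ov(x_{i-1},x_i)$. Thus the answer is yes exactly when $D$ has a Hamiltonian path of weight at least $r$. The weights are non-negative integers, so an inclusion minimal set of arcs of such a path with weight at least $r$ is good. Conversely, a good set extends to a Hamiltonian path because $D$ is complete. This proves the claim.

\medskip\noindent
\textbf{Rule 3.} Scan the arcs of $D$ from the heaviest to the lightest. Mark the current arc $(x,y)$ unless (a)~$2r$ marked arcs already leave $x$, or (b)~$2r$ marked arcs already enter $y$, or (c)~$8r^2$ arcs are already marked. Then remove all strings that are not incident to a marked arc.

\medskip
We show that if there is a good set, then there is one with marked arcs only. Let $F$ be a good set containing an unmarked arc $f=(x,y)$, and let $Z$ be the set of the at most $2r-2$ vertices incident to arcs of $F\setminus\{f\}$. Consider the arcs marked before $f$ was scanned. In case~(a), one of them goes from $x$ to a vertex outside $Z$. In case~(b), one of them goes from a vertex outside $Z$ to $y$. In case~(c), one of them has both ends outside $Z$, since at most $4r|Z|<8r^2$ marked arcs meet $Z$. Replacing $f$ by this arc leaves a union of vertex-disjoint paths and does not decrease the weight. Repeating the step removes all unmarked arcs from $F$.

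\medskip\noindent
\textbf{Rule 4.} In every remaining string $x$ longer than $2r+1$, replace everything between the first $r$ and the last $r$ symbols by a single new symbol $\#_x$.

\medskip
The symbol $\#_x$ occurs in only one string, so the rule creates no containment and no overlap between different strings. It destroys no overlap between them either, as all these overlaps are shorter than $r$ by Rule~2. Hence the arc weights are unchanged.

Let $S'$ be the resulting collection and let $\ell'=\sum_{x\in S'}|x|-r$. By the claim, $(S',\ell')$ is equivalent to the input. We answer no if $\ell'<0$, and output $(S',\ell')$ otherwise. At most $8r^2$ arcs were marked, so $|S'|\le16r^2$.
\end{proof}

\end{document}
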